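\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{op}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{\MakeUppercase{Biased Grid Trees}\\[1ex]
\large A short proof of the biased range tree theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c, Howat and Morin showed that $n$ points in the plane and a
query distribution can be preprocessed, in $O(n\log n)$ time and space,
so that 2-sided range counting takes expected time within a constant
factor of the best comparison tree. A short proof of this theorem is
given. It halves each axis according to its own marginal distribution
and applies Kraft's inequality once. It needs no $k$-d tree, no crossing
number bound and no entropy. The same method also shortens the analysis
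of the original data structure.
\end{abstract}

\section{Introduction}

Fix a planar set $S$ of $n\ge 2$ points, together with a distribution
$D$ from which query points are drawn. A query $q=(q_x,q_y)$ specifies
the quadrant $R(q)=[q_x,\infty)\times[q_y,\infty)$, and the
\emph{2-sided range counting} problem is to return
\[
   N(q)=|R(q)\cap S| \enspace .
\]
Write $\mu_D(T)$ for the expected query time of a data structure $T$.
The task is to build, quickly and in little space, a structure $T$ with
$\mu_D(T)=O(\mu_D(T^*))$ for every comparison tree $T^*$ that computes
$N$, however large $T^*$ may be.

\subsection{Previous Work}

Dujmovi\'c, Howat and Morin \cite{dhm} solved this problem with the
\emph{biased range tree}. This is a $k$-d tree balanced by probability,
whose nodes carry fractionally cascaded catalogues indexed by biased
search trees. Deep searches are passed to an ordinary range tree. To
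bound the search depth, they group nodes by probability and repeatedly
extract from each group a set of nodes no two of which meet a common
axis-parallel line. They then apply Shannon's theorem to each set and
estimate the contribution of the leftover nodes.

Two later frameworks, both of which also handle non-orthogonal problems,
dispense with the catalogues. Each subdivides the query space until the
answer is settled on a cell, and uses a worst-case structure when a
search goes too deep. The \emph{odds-on trees} of Bose et al.\
\cite{odds} are built from a random sample and analyzed by a version of
the grouping argument. Afshani, Barbay and Chan \cite{abc} give the
simplest earlier proof that we know. They define an entropy by
minimizing over suitable partitions of the query space. They bound the
query time by this entropy, using the crossing number of a partition
tree, and separately prove that it is a lower bound for every
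competitor.

\subsection{New Results}

We prove the result of \cite{dhm} with all its guarantees
(Theorem~\ref{thm:main}): deterministic $O(n\log n)$ preprocessing time
and space, optimal expected query time, $O(\log n)$ worst-case query
time, and support for semigroup queries. The distribution is arbitrary,
and points may share coordinates.

The proof is simpler than that of \cite{abc} in two ways. First, our
structure, the \emph{biased grid tree}, splits a cell using the two
\emph{marginals} of $D$ and ignores the distribution inside the cell.
The cells of one level then lie on a common grid, and a side of a
rectangle affects just one row or column. This removes the $k$-d tree or
partition theorem, along with its crossing number. Second, we compare
our tree with $T^*$ directly, one leaf at a time. This removes the
entropy and the separate lower bound. The conclusion is also sharper:
the probability that our search visits over $s$ more levels than the
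search in $T^*$ is at most $4\cdot2^{-s}$.

Several ingredients are borrowed. The backup tree is from \cite{dhm},
and stopping at cells with a constant answer is from \cite{abc,odds}.
Charging unfinished queries to the boundary of a region appears in
\cite{abc}. Splitting at a weighted median is standard \cite{m75}. Arya
et al.\ \cite{acmr} adapt each axis to its own distribution for point
location, assuming that the two coordinates are independent. Our use of
Kraft's inequality follows the proof that Shannon codes are
competitively optimal \cite[Chapter~5]{ct}. What we add is the
observation that, against comparison trees, the marginals suffice with
no independence assumption, and the short proof that results.

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:structure}
describes the structure and Section~\ref{sec:optimal} proves it optimal,
which completes the proof. The final theorem of \cite{dhm} is phrased
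for the biased range tree itself, so Section~\ref{sec:original} proves
that statement too. Section~\ref{sec:summary} concludes.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Rectangles.}
A \emph{rectangle} is a product $I\times J$ of two intervals. Each end
of an interval may be open, closed or infinite.

\paragraph{Comparison Trees.}
A \emph{comparison tree} $T^*$ is a binary decision tree whose tests
have the form $q_x<a$, $q_x\le a$, $q_y<a$ or $q_y\le a$, for arbitrary
constants $a$.\footnote{These are the competitors in \cite{dhm}, where
they are sometimes just called decision trees; see Section~1.2 and
Lemma~3 of the arXiv version. An equality test can be replaced by two
inequalities.} The queries that reach a leaf $\ell$ form a rectangle
$r(\ell)$. If $T^*$ computes $N$, then $N$ is constant on each
$r(\ell)$. Let $d^*(\ell)$ be the depth of $\ell$ and $d^*(q)$ the depth
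of the leaf reached by $q$, so that $\mu_D(T^*)=\E[d^*(q)]$. Since $N$
is not constant, $\mu_D(T^*)\ge1$. \emph{Kraft's inequality},
\[
   \sum_\ell 2^{-d^*(\ell)}\le 1 \enspace ,
\]
holds because a walk from the root guided by fair coins ends at $\ell$
with probability $2^{-d^*(\ell)}$.

\paragraph{Probability.}
Probabilities and expectations below refer to $q$ drawn from $D$. In
\cite{dhm}, the probability of any closed, possibly unbounded, rectangle
is available in constant time. We need this only for $\Pr\{q_x\le a\}$
and $\Pr\{q_y\le a\}$.

\section{Biased Grid Trees}
\label{sec:structure}

The structure consists of a backup tree and a primary tree whose nodes
are cells of successively finer grids.

\subsection{The Backup Tree}

We keep a standard range tree on $S$ with fractional cascading
\cite[Chapter~5]{bkos}. It takes $O(n\log n)$ time and space to build,
and answers a 2-sided counting query in $O(\log n)$ time. With suffix
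sums stored in its lists, it also returns, in the same time, the total
weight of $R(q)\cap S$ for weights from a commutative semigroup. This is
the only outside result used for Theorem~\ref{thm:main}.

\subsection{The Grids}

The distinct $x$-coordinates $x_1<\dots<x_m$ of $S$ divide the $x$-axis
into \emph{elementary intervals}
\[
   (-\infty,x_1],\ (x_1,x_2],\ \dots,\ (x_m,\infty) \enspace .
\]
Moving $q_x$ within an elementary interval does not change $R(q)\cap S$.

Let $X$ be a union of consecutive elementary intervals, and call
$\Pr\{q_x\in X\}$ its \emph{mass}. To \emph{split} $X$, find the first
of its elementary intervals at which the accumulated mass reaches half
the mass of $X$. The \emph{pieces} of $X$ are that elementary interval
and, when nonempty, the parts of $X$ to its left and right. Each of
these two parts has at most half the mass of $X$. An elementary interval
is its own only piece.

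The only $x$-interval of level $0$ is $\R$, and the $x$-intervals of
level $t+1$ are the pieces of those of level $t$. The $y$-intervals are
defined in the same way, using $y$-coordinates and $q_y$. The intervals
of each level partition their axis, and by induction
\begin{equation}\label{eq:halving}
  \text{every interval of level $t$ is elementary or has mass at most
  $2^{-t}$.}
\end{equation}

\subsection{The Primary Tree}

A node at depth $t$ is a cell $X\times Y$, where $X$ and $Y$ are
intervals of level $t$. The root is $\R^2$. Put
$h=\lfloor\log_9 n\rfloor$.
\begin{enumerate}
\item If $N$ is constant on $X\times Y$, the node is a leaf that stores
this value.
\item Otherwise, if $t=h$, the node is a leaf that points to the backup
tree.
\item Otherwise its children, of which there are at most nine, are the
products of a piece of $X$ with a piece of $Y$.
\end{enumerate}

\subsection{Construction Time and Space Requirements}

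The primary tree has at most $1+9+\dots+9^h=O(n)$ nodes. Once the
coordinates of $S$ are sorted, an interval can be split in $O(\log n)$
time by binary search.

To test whether $N$ is constant on $X\times Y$, take a point $a$ whose
coordinates lie in the first elementary intervals of $X$ and $Y$, and a
point $b$ whose coordinates lie in the last ones. Every $q\in X\times Y$
satisfies
\begin{equation}\label{eq:sandwich}
   R(b)\cap S\ \subseteq\ R(q)\cap S\ \subseteq\ R(a)\cap S \enspace .
\end{equation}
So $N$ is constant on the cell exactly when $N(a)=N(b)$, which two
backup queries decide. Each node thus costs $O(\log n)$ time, and the
whole construction takes $O(n\log n)$ time and space.

\subsection{The Query Algorithm}

A query descends to the leaf containing $q$, with at most four
comparisons per level. It then returns the stored value or asks the
backup tree. Let $d(q)$ be the depth of this leaf. The backup tree is
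used only when $d(q)=h$, and $\log n=O(1+h)$. The query time is
therefore $O(1+d(q))$, which is always $O(\log n)$.

By \eqref{eq:sandwich}, the set $R(q)\cap S$ is itself constant on any
cell where $N$ is constant. Storing its total weight at the leaf answers
semigroup queries within the same bounds.

\section{Optimality of Biased Grid Trees}
\label{sec:optimal}

It remains to compare $d(q)$ with $d^*(q)$. We first consider one leaf
of $T^*$ and then sum over the leaves.

\subsection{A Single Rectangle}

Inside a rectangle with a constant answer, a search can go beyond level
$t$ only in the two outermost columns and the two outermost rows.

\begin{lem}\label{lem:rectangle}
If $N$ is constant on a rectangle $r$, then for every integer $t\ge0$,
\[
   \Pr\{q\in r \text{ and } d(q)>t\}\le 4\cdot2^{-t} \enspace .
\]
\end{lem}

\begin{proof}
Let $r=I\times J$. Enlarge each of $I$ and $J$ to the union of the
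elementary intervals that it meets. This keeps $N$ constant on $r$ and
can only increase the probability.

At most two $x$-intervals of level $t$ meet $I$ without being contained
in it. They are not elementary, so by \eqref{eq:halving} each has mass
at most $2^{-t}$. The same holds for $J$. If $q\in r$ and its
coordinates avoid these at most four intervals, then the level-$t$ cell
containing $q$ lies inside $r$. Thus $N$ is constant on that cell, and
$d(q)\le t$.
\end{proof}

\subsection{Summing over the Leaves}

We state the second step for a general function so that it can be reused
in Section~\ref{sec:original}.

\begin{lem}\label{lem:kraft}
Let $f:\R^2\to\{0,1,2,\dots\}$ satisfy
$\Pr\{q\in r\text{ and }f(q)>t\}\le4\cdot2^{-t}$ for every integer
$t\ge0$ and every rectangle $r$ on which $N$ is constant. Then, for
every comparison tree $T^*$ computing $N$ and every integer $s\ge0$,
\[
   \Pr\{f(q)>d^*(q)+s\}\le4\cdot2^{-s} \enspace .
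\]
Consequently, $\E[f(q)]\le\mu_D(T^*)+4$.
\end{lem}

\begin{proof}
Apply the hypothesis to each leaf $\ell$ of $T^*$, with $r=r(\ell)$ and
$t=d^*(\ell)+s$. By Kraft's inequality,
\[
   \Pr\{f(q)>d^*(q)+s\}
   \le\sum_\ell 4\cdot2^{-d^*(\ell)-s}\le4\cdot2^{-s} \enspace .
\]
Hence $\E[f(q)-d^*(q)]\le\sum_{s\ge0}\min\{1,4\cdot2^{-s}\}=4$.
\end{proof}

\begin{thm}\label{thm:main}
The biased grid tree $T$ for $S$ and $D$ can be built in $O(n\log n)$
time and space. It answers 2-sided counting and semigroup queries in
$O(\log n)$ worst-case time, and
\[
   \mu_D(T)=O(\mu_D(T^*))
\]
for every comparison tree $T^*$ that answers 2-sided counting queries
on $S$.
\end{thm}

\begin{proof}
Section~\ref{sec:structure} gives the preprocessing and worst-case
bounds, and shows that $\mu_D(T)=O(1+\E[d(q)])$.
Lemmas~\ref{lem:rectangle} and~\ref{lem:kraft} give
$1+\E[d(q)]\le\mu_D(T^*)+5\le6\mu_D(T^*)$.
\end{proof}

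\section{Optimality of Biased Range Trees}
\label{sec:original}

This section is not needed for Theorem~\ref{thm:main}. It applies the
same method to the biased range tree $B$ of \cite{dhm}, whose definition
we recall. Throughout, $T^*$ is a comparison tree computing $N$.

Each node $v$ of $B$ has a rectangle $r(v)$, which is $\R^2$ at the
root. The node is split if $r(v)$ meets $S$ and its depth is less than
$\lceil\log_2n\rceil$. At even depth, the vertical lines through
$S\cap r(v)$ divide $r(v)$ into nonempty strips, each line belonging to
the strip on its left. One strip $s(v)$ is removed, chosen so that the
parts to its left and right each have probability at most $\Pr(r(v))/2$.
These parts are the rectangles of the two children. The points of $S$ in
$s(v)$ and in the right child form the \emph{$y$-catalogue} of the left
child. At odd depth, $x$ and $y$ are exchanged, so that ``left'' means
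``below''. At a leaf, $s(v)=r(v)$. The sets $s(v)$ partition the plane.
Fractional cascading copies some entries of each catalogue into the
corresponding catalogues of descendants.

A query descends to the node $v$ with $q\in s(v)$, whose depth we call
$d_B(q)$. If $v$ is a leaf that still meets $S$, it uses a backup tree.
Otherwise it locates $q_x$ and $q_y$ in the two catalogues of the left
child of $v$ (of $v$ itself, if $v$ is a leaf), and returns to the root
in constant time per level. The two catalogue searches use biased search
trees built for $D$ conditioned on $s(v)$.\footnote{This is the
weighting used in the analysis in \cite{dhm}. A leaf that is a left
child needs one pair of search trees for itself and one for its parent.}
Let $c(q)$ be their cost, or $0$ if the backup tree is used. The query
time is $O(1+d_B(q)+c(q))$.

\subsection{The Catalogue Location Step}

Here we keep the argument of \cite{dhm}, which is already short. It uses
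two classical facts. If the outcome of a one-dimensional search has
entropy $H$, then a biased search tree finds it in expected time
$O(H+1)$ \cite{m75}, and every binary decision tree that determines it
has expected depth at least $H$ \cite{s48}.

\begin{lem}\label{lem:catalogue}
$\E[c(q)]=O(\mu_D(T^*))$.
\end{lem}

\begin{proof}
Condition on $q\in s(v)$, for a node $v$ with $\Pr(s(v))>0$ at which
catalogues are searched. By construction, each point $p$ of the searched
$x$-catalogue, cascaded or not, has $p_y\ge q_y$ for all $q\in s(v)$.
Suppose that $q,q'\in s(v)$ and $q_x\le p_x<q'_x$. Then
$N(q'_x,q_y)<N(q)$. Any rectangle containing $q$ and $q'$ contains
$(q'_x,q_y)$, so $q$ and $q'$ reach different leaves of $T^*$.

Thus, on $s(v)$, the leaf of $T^*$ determines the outcome of the
$x$-search, and by symmetry that of the $y$-search. The two facts above
give $\E[c(q)\mid s(v)]=O(1+\E[d^*(q)\mid s(v)])$. Now average over $v$.
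\end{proof}

\subsection{The Tree Searching Step}

Lemma~\ref{lem:kraft} replaces the grouping and independent set
arguments of \cite{dhm}.

\begin{lem}\label{lem:depth}
$\E[d_B(q)]\le2\mu_D(T^*)+8$.
\end{lem}

\begin{proof}
Say that a comparison \emph{cuts} $v$ if both of its outcomes occur in
$r(v)$. It can cut a child only if it cuts the parent, and it cuts at
most one child when it is parallel to the parent's strip. So it cuts at
most $2^t$ nodes of depth $2t$. Each has probability at most $4^{-t}$,
for a total of at most $2^{-t}$.

Let $N$ be constant on a rectangle $r$, and let $q\in r$ have
$d_B(q)>2t$. Then $q$ lies in a child of a node $v$ of depth $2t$. The
vertical line between that child and $s(v)$ passes through some
$p\in S\cap r(v)$, and $r(v)$ extends strictly to the right of this
line. Moving right from $p$ decreases $N$, so $r(v)\not\subseteq r$.
Since $q\in r(v)\cap r$, one of the at most four comparisons defining
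$r$ cuts $v$. Hence
$\Pr\{q\in r\text{ and }d_B(q)>2t\}\le4\cdot2^{-t}$, and
Lemma~\ref{lem:kraft} applies to $f=\lceil d_B/2\rceil$.
\end{proof}

\begin{thm}[Dujmovi\'c, Howat and Morin]
The biased range tree $B$ for $S$ and $D$ satisfies
$\mu_D(B)=O(\mu_D(T^*))$ for every comparison tree $T^*$ that answers
2-sided counting queries on $S$.
\end{thm}

\begin{proof}
Take expectations in the bound $O(1+d_B(q)+c(q))$, and use
Lemmas~\ref{lem:catalogue} and~\ref{lem:depth} together with
$\mu_D(T^*)\ge1$.
\end{proof}

\section{Summary, Discussion, and Conclusions}
\label{sec:summary}

Optimal expected time for 2-sided range counting follows from two facts:
a rectangle has four sides, and the leaves of a binary tree obey Kraft's
inequality. Because the biased grid tree depends on $D$ only through its
marginals, one tree is optimal, up to the same constant, for all
distributions with those marginals.

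The primary tree has size $O(n)$. For counting, the backup tree can be
replaced by Chazelle's structure \cite{c88}, which has $O(n)$ size,
$O(n\log n)$ construction time and $O(\log n)$ query time. The total
space is then linear. The frameworks of \cite{abc,odds} allow the same
saving.

The bound $\E[d(q)]\le\mu_D(T^*)+4$ counts levels. A level may cost four
comparisons, and the backup search costs a further constant factor, so
the argument does not settle the following question.

\begin{op}
With near-linear preprocessing time and space, can 2-sided counting
queries be answered using $(1+o(1))\mu_D(T^*)$ expected comparisons as
$\mu_D(T^*)\to\infty$, where $T^*$ is an optimal comparison tree?
\end{op}

\end{document}
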